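\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\G}{\mathbf{G}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\VAL}{\mathrm{VAL}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\dl}{\vartriangleleft}
\newcommand{\dle}{\trianglelefteq}

\title{Theorem proving for full G\"odel logics with $\Delta$:\\ Skolemization and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baaz, Ciabattoni and Ferm\"uller translated prenex formulas of G\"odel logic with $\Delta$ over $[0,1]$ into order clauses, and left Skolemization for the full logic open. We give a polynomial time Skolemization and clause translation for arbitrary sentences, and determine all truth value sets for which such a translation exists, with and without $\Delta$. In every other case, with one known exception, the problem is $\Pi^1_1$-hard. For countable truth value sets one may still ask for a Skolem form within the same logic. We show that it can be computed whenever the Cantor--Bendixson rank is below the least ordinal that is uncountable in the next admissible set, and that this bound is optimal. The counterexample at the bound answers a question of Baaz and Gamsakhurdia on effective prenex forms.
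\end{abstract}

\section{Introduction}

A classical resolution prover never sees a quantifier. Its input is Skolemized once, before the search begins, and everything after that is unification and reasoning about atoms. This division of labour depends on quantified formulas having witnesses. In a G\"odel logic the quantifiers are infima and suprema over a closed set $V\subseteq[0,1]$ of truth values, and these need not be attained. Ordinary Skolemization then fails, and formulas need not have equivalent prenex forms.

Baaz, Ciabattoni and Ferm\"uller \cite{BCF12} recovered the classical procedure for conjunctions of prenex formulas over $V=[0,1]$, in the language with the projection operator $\Delta$ \cite{Baaz96}. Their main theorem reduces validity and satisfiability of such formulas, in polynomial time, to the (un)satisfiability of order clauses, to which chaining resolution \cite{BG94} applies. They name Skolemization for the full logic, even without $\Delta$, as an open problem.

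Several later results bear on this problem. Guller \cite{Guller12,Guller15} translates arbitrary formulas over $[0,1]$ into clauses, and also allows truth constants and countable theories. His literals still contain quantified atoms, and he develops a special hyperresolution calculus for them. Ordinary Skolemization works exactly in the intermediate logics that have all quantifier shifts \cite{BGIJ}. The recursively enumerable G\"odel logics were classified in \cite{BPZ07} and, with $\Delta$, in \cite{BP19}. Stronger lower bounds are known for particular truth value sets: H\'ajek \cite{Hajek05} found non-arithmetical G\"odel logics, and Aguilera, Byd\v{z}ovsk\'y and Fern\'andez-Duque \cite{ABF} proved that validity over $\{0\}\cup\{1/n:n\ge1\}$ is $\Pi^1_1$-complete. Finally, Baaz and Gamsakhurdia \cite{BGa24} determined the uncountable $V$ for which every $\Delta$-free formula can be effectively turned into a validity equivalent prenex formula. They left the countable case open.

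We remove both restrictions from the theorem of \cite{BCF12}, the one on formulas and the one on $V$. Every sentence of length $n$ is translated into $O(n)$ ordinary, quantifier free order clauses. This yields Skolem forms and a Herbrand theorem for the full logic, with or without $\Delta$ (Theorem~\ref{th:skolem}). That \emph{some} computable reduction exists in the recursively enumerable cases already follows from \cite{BPZ07,BP19}. The point of ours is that it works subformula by subformula and preserves the domain of a model and the order of its truth values. It covers every $V$ for which a translation is possible. For the remaining $V$ we strengthen non-enumerability to $\Pi^1_1$-hardness, with a single exception that was settled by H\'ajek (Theorem~\ref{th:main}).

For countably infinite $V$, already the universal fragment with $\Delta$ is highly undecidable, so these lower bounds do not rule out Skolem forms interpreted over $V$ itself. Here the answer depends on the Cantor--Bendixson rank of $V$. Let $\alpha$ be the least ordinal that is uncountable in the next admissible set; it is countable and exceeds all computable ordinals. Effective Skolemization exists for every $V$ of rank below $\alpha$ (Theorem~\ref{th:below}). For a certain $V$ of rank exactly $\alpha$, not even effective prenex forms exist (Theorem~\ref{th:at}).

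Section~\ref{sec:prelim} fixes notation and recalls how truth values can be moved. Section~\ref{sec:skolem} presents the Skolemization, and Section~\ref{sec:TP} determines the range of the clause translation. Section~\ref{sec:countable} treats countable truth value sets.

\section{G\"odel Logics with $\Delta$}\label{sec:prelim}

A \emph{chain} is a linear order with endpoints $0<1$. A \emph{G\"odel set} is a closed set $V$ with $\{0,1\}\subseteq V\subseteq[0,1]$. We use first-order languages with function symbols and without identity. A $V$-interpretation has a non-empty domain, interprets function symbols as usual, and interprets predicate symbols by $V$-valued functions. The symbols $\bot,\top,\wedge,\vee,\forall,\exists$ denote $0,1,\min,\max,\inf,\sup$, and
\[
u\to v=\begin{cases}1&\text{if }u\le v\\ v&\text{otherwise,}\end{cases}
\qquad
\Delta u=\begin{cases}1&\text{if }u=1\\ 0&\text{otherwise.}\end{cases}
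\]
We put $\neg A:=A\to\bot$, $A\dle B:=\Delta(A\to B)$ and $A\dl B:=\neg\Delta(B\to A)$. The last two formulas take only the values $0$ and $1$, and express $\le$ and $<$.

$\SAT_V$ is the set of sentences that take the value $1$ in some $V$-interpretation (a \emph{model}), and $\VAL_V$ is the set of those that take it in all. We write $\G^\Delta_V$ for the resulting logic and $\G_V$ for its $\Delta$-free part. Note that
\begin{equation}\label{eq:dual}
A\in\VAL_V\iff\neg\Delta A\notin\SAT_V,\qquad A\notin\SAT_V\iff\neg\Delta A\in\VAL_V.
\end{equation}
By the L\"owenheim--Skolem argument \cite{BPZ07}, and because elements can be duplicated, we always take domains to be countably infinite. A sentence is \emph{universal} (\emph{existential}) if it has the form $\forall\bar xM$ (respectively $\exists\bar xM$) with $M$ quantifier free.

An \emph{embedding} of chains is a strictly increasing map that preserves $0$ and $1$. Embeddings commute with all connectives, so they carry models of universal sentences to models. Continuous embeddings of G\"odel sets also commute with the quantifiers. Hence $\SAT_V\subseteq\SAT_W$ whenever $V$ embeds continuously into $W$.

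\begin{defi}
An endpoint of $V$ is \emph{regular} if it is isolated in $V$ or all its neighbourhoods in $V$ are uncountable, i.e., it lies in the perfect kernel of $V$. We call $V$ \emph{tame} if it is finite, or uncountable with both endpoints regular.
\end{defi}

The next two lemmas are variants of standard tools, see \cite{BPZ07}.

\begin{lem}\label{lem:embed}
Let $V$ be an uncountable G\"odel set with perfect kernel $P$. Every countable chain $K$ embeds into $V$. Suppose moreover that $0\in P$ or $0$ has an immediate successor in $K$, and that $1\in P$ or $1$ has an immediate predecessor in $K$. Then the embedding can be chosen to preserve all suprema and infima that exist in $K$.
\end{lem}

\begin{proof}
Insert a copy of $\mathbb Q$ between any two adjacent points of $K$. The result is a countable dense chain $K'$, and the inclusion preserves existing suprema and infima. All but countably many points of $P$ are two-sided limits of $P$, so there is a countable set $Q$ of such points that is dense in $P$. The chain $Q\cup\{\min P,\max P\}$ is dense and hence isomorphic to $K'$. Its suprema and infima are those of $\mathbb R$, since each of its points is a limit of $Q$ from every side on which there are points of $Q$.

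Finally move the images of the endpoints to $0$ and $1$. Under the additional hypothesis, an endpoint that is actually moved is not the supremum or infimum of a non-empty set that omits it.
\end{proof}

In particular every countable complete chain is isomorphic to a G\"odel set, and we treat it as one. For $c\in V$ with $c<1$ let
\[
V_c=V\cap[0,c],\qquad \bar V_c=V_c\cup\{1\}.
\]
If $c>0$, we regard $V_c$ as a G\"odel set whose top value is $c$.

\begin{lem}\label{lem:glue}
Let $A$ be $\Delta$-free. Then $A\notin\VAL_V$ iff $A\notin\VAL_{\bar V_c}$ for some $c$, and $A\in\SAT_V$ iff $A\in\SAT_{\bar V_c}$ for some $c$. If $0$ is isolated, one can take $c=0$ in the second statement.
\end{lem}

\begin{proof}
Every $\bar V_c$-interpretation is a $V$-interpretation. Conversely, given a $V$-interpretation, choose a real $w\in(0,1)$ that differs from the countably many values of instances of subformulas of $A$. If $A$ has a value below $1$, choose $w$ above that value. The map that fixes the values $\le w$ and sends the others to $1$ commutes with $\wedge,\vee,\to$, and with suprema and infima different from $w$. Apply it to the atoms and put $c=\max(V\cap[0,w])$. For the last claim choose $w$ below all positive elements of $V$.
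\end{proof}

\section{Skolemization for Arbitrary Formulas}\label{sec:skolem}

An \emph{order literal} is an expression $s<t$ or $s\le t$, where $s$ and $t$ are atoms, $\bot$ or $\top$. An \emph{order clause} is a finite set of order literals, read as a universally closed disjunction. A finite set $S$ of clauses is \emph{order satisfiable} if it holds in some structure whose predicates take values in a chain. Both the domain and the chain can then be taken countable. Replacing $\le,<$ by $\dle,\dl$ turns $S$ into a universal sentence $\widehat S$ with a $\{0,1\}$-valued matrix.

\subsection{Removing quantifiers}

In \cite{BCF12} a monadic predicate $q$ with supremum $1$ is used to say that an existential formula has value $1$. We let $q$ run through \emph{all} relevant values instead. A supremum is then an upper bound such that each smaller value of $q$ is exceeded by an instance, and a Skolem function selects that instance. This use of $q$ is akin to that of the propositional variable in the density rule of Takeuti and Titani \cite{TT84}, and of the propositional quantifiers in \cite[Section~1.1]{BGa24}.

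\begin{defi}
Let $A$ be a sentence and $B$ a subformula with free variables $\bar y$. If $B$ is an atom, $\bot$ or $\top$, let $[B]=B$. Otherwise let $[B]=p_B(\bar y)$ for a fresh predicate symbol $p_B$. The set $\Def(A)$ contains the following clauses, where $q,f_B,g_B$ and the variable $z$ are fresh:
\[
\begin{array}{ll}
B=B_1\wedge B_2:&\{[B]\le[B_1]\},\ \{[B]\le[B_2]\},\ \{[B_1]\le[B],\,[B_2]\le[B]\}\\
B=B_1\vee B_2:&\{[B_1]\le[B]\},\ \{[B_2]\le[B]\},\ \{[B]\le[B_1],\,[B]\le[B_2]\}\\
B=B_1\to B_2:&\{[B_2]<[B_1],\,\top\le[B]\},\ \{[B_1]\le[B_2],\,[B]\le[B_2]\},\ \{[B_2]\le[B]\}\\
B=\Delta B_1:&\{[B_1]<\top,\,\top\le[B]\},\ \{\top\le[B_1],\,[B]\le\bot\}\\
B=\exists xB_1:&\{[B_1]\le[B]\},\ \{[B]\le q(z),\ q(z)<[B_1]\sigma_B\}\\
B=\forall xB_1:&\{[B]\le[B_1]\},\ \{q(z)\le[B],\ [B_1]\sigma_B<q(z)\}.
\end{array}
\]
Here $\sigma_B$ substitutes $f_B(z,\bar y)$ for $x$. In addition, for every subformula $B$ and for $B\in\{\bot,\top\}$, the set $\Def(A)$ contains the \emph{naming clauses}
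\[
\{[B]\le q(g_B(\bar y))\},\qquad\{q(g_B(\bar y))\le[B]\}.
\]
\end{defi}

The clauses for the connectives are essentially those of \cite{BCF12}. The truth value set enters through at most four further clauses.

\begin{defi}
Let $V$ be tame. If $V$ has $m<\infty$ elements, $\Ax_V$ consists of the clause $\{q(z_i)\le q(z_{i-1}):1\le i\le m\}$. If $V$ is infinite, $\Ax_V$ consists of
\[
\begin{array}{ll}
\{\bot<q(c_0)\},\ \{q(z)\le\bot,\ q(c_0)\le q(z)\}&\text{if $0$ is isolated, and}\\
\{q(c_1)<\top\},\ \{\top\le q(z),\ q(z)\le q(c_1)\}&\text{if $1$ is isolated,}
\end{array}
\]
with fresh constants $c_0,c_1$. Thus $\Ax_{[0,1]}$ is empty. We put
\[
\CS^{\rm sat}_V(A)=\Def(A)\cup\Ax_V\cup\{\{\top\le[A]\}\},\qquad
\CS^{\rm val}_V(A)=\Def(A)\cup\Ax_V\cup\{\{[A]<\top\}\}.
\]
\end{defi}

For fixed $V$ and $A$ of length $n$, these sets have $O(n)$ clauses and $O(n^2)$ symbols, and are computable in polynomial time.

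\begin{lem}\label{lem:clauses}
Let $V$ be tame. Then $A\in\SAT_V$ iff $\CS^{\rm sat}_V(A)$ is order satisfiable, and $A\notin\VAL_V$ iff $\CS^{\rm val}_V(A)$ is order satisfiable. Each of these clause sets, if order satisfiable, has a model with values in $V$.
\end{lem}

\begin{proof}
Consider a $V$-interpretation. Let $K\subseteq V$ consist of $0$, $1$, the neighbours in $V$ of the isolated endpoints, and the values of all instances of subformulas of $A$. Since $K$ is countable, we can let $q$ map the domain onto $K$. Give $[B]$ the value of $B$, and choose $g_B,c_0,c_1$ accordingly. If $q(z)$ lies below the value of $B=\exists xB_1$, then some instance of $B_1$ lies above $q(z)$; let $f_B(z,\bar y)$ select it. Treat $\forall$ dually. This expands the interpretation to a model of $\Def(A)\cup\Ax_V$.

Conversely, take a countable model of $\Def(A)\cup\Ax_V$ in any chain, and let $K$ be the range of $q$. By the naming clauses, $K$ contains the endpoints and all values of all $[B]$. The clauses for the connectives say that these values are related by the truth functions of $K$. For $B=\exists xB_1$, the first clause says that $[B]$ is an upper bound of the instances of $[B_1]$, and the second that no smaller element of $K$ is one. So $[B]$ is their supremum in $K$. Dually, $[\forall xB_1]$ is an infimum in $K$.

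There is an embedding $h:K\to V$ that preserves existing suprema and infima. For finite $V$ this holds because $|K|\le|V|$. For infinite $V$, tameness and $\Ax_V$ give the hypothesis of Lemma~\ref{lem:embed}. Keep the domain and the functions, apply $h$ to the predicate values in $K$, and replace the other predicate values by $0$; the latter do not belong to instances of atoms of $A$. By induction, every subformula $B$ now has the value $h([B])$.
\end{proof}

\begin{exa}
The sentence $\forall x\neg\neg p(x)\to\neg\neg\forall xp(x)$ is not valid over $[0,1]$, although its ordinary Skolem form is. For $B=\forall xp(x)$, our clauses make $p(x)$ equal to some $q(g(x))$, and so they imply
$\{p(x)\le p_B,\ p(f_B(g(x)))<p(x)\}$.
If $p_B=0$ and $p$ is positive, this produces a descending sequence of values rather than a contradiction. The map $h$ then makes the infimum of $p$ equal to the real number $0$.
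\end{exa}

\subsection{Removing $\Delta$}

To obtain Skolem forms for $\G_V$ we must express strict inequalities without $\Delta$. This is possible if all values stay below $1$; compare the propositional and witnessed eliminations in \cite{BGa26}.

\begin{lem}\label{lem:nodelta}
From a sentence $A$ one can compute in polynomial time a $\Delta$-free sentence $A^\circ$ such that, for every G\"odel set $V$,
\[
A^\circ\notin\VAL_V\iff A\in\SAT_{V_c}\text{ for some }c\in V\cap(0,1).
\]
If $A$ is universal, then $A^\circ$ can be taken existential.
\end{lem}

\begin{proof}
Let $e$ be a fresh propositional atom, and let $r_B$ be a fresh predicate symbol for each subformula $\Delta B(\bar y)$. Define a translation $*$ that commutes with $\wedge,\vee,\forall,\exists$, sends each atom or truth constant $B$ to $B\wedge e$, and satisfies
\[
(B_1\to B_2)^*=(B_1^*\to B_2^*)\wedge e,\qquad(\Delta B)^*=e\wedge\neg\neg r_B(\bar y).
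\]
Put $\ell(F)=(e\to F)\to e$. Write $A=\forall\bar xM$ with $\bar x$ as long as possible (perhaps empty), and let $A^\circ$ be
\[
e\vee\neg e\vee\exists\bar x\,\ell(M^*)\vee
\bigvee_{\Delta B}\exists\bar y\Bigl(\bigl(\neg\neg r_B(\bar y)\wedge\ell(B^*)\bigr)\vee\bigl(\neg r_B(\bar y)\wedge(e\to B^*)\bigr)\Bigr).
\]
If $M$ is quantifier free, move the existential quantifiers to the front.

The value of $A^\circ$ is $1$ unless $e$ has a value $c\in(0,1)$, so assume that it has. All $B^*$ have values $\le c$. The formula $\ell(B^*)$ has value $1$ if $B^*<c$, and $e\to B^*$ has value $1$ if $B^*=c$; otherwise they have values $\le c$. Hence $A^\circ<1$ iff $M^*$ is constantly $c$ and each $r_B(\bar y)$ is positive exactly where $B^*=c$. Under the latter condition, induction shows that $B^*$ computes the value of $B$ in the $V_c$-interpretation obtained by truncating the atoms at $c$. Conversely, every $V_c$-model of $A$ can be expanded by $e=c$ and by predicates $r_B$ that meet this condition.
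\end{proof}

\begin{thm}\label{th:skolem}
Let $V$ be tame. From an arbitrary sentence $A$ of $\G^\Delta_V$ one can compute in polynomial time a universal sentence $A^S$ and an existential sentence $A^H$ such that
\[
A\in\SAT_V\iff A^S\in\SAT_V,\qquad A\in\VAL_V\iff A^H\in\VAL_V.
\]
If $V$ is uncountable, then $A^H$ is $\Delta$-free, and $A$ is valid iff some finite disjunction of ground instances of the matrix of $A^H$ is a tautology of propositional G\"odel logic.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:clauses} we can take $A^S=\widehat{S_0}$ for $S_0=\CS^{\rm sat}_V(A)$. Let $S=\CS^{\rm val}_V(A)$ and $\widehat S=\forall\bar xM$. For finite $V$ take $A^H=\exists\bar x\neg M$.

For uncountable $V$ take $A^H=(\widehat S)^\circ$. If $W$ is any uncountable G\"odel set, then some $W_c$ is uncountable. So by Lemmas~\ref{lem:embed} and~\ref{lem:nodelta}, $A^H\notin\VAL_W$ iff $S$ is order satisfiable, that is, iff $A\notin\VAL_V$. The case $W=V$ gives the equivalence. The case $W=[0,1]$ gives the last claim, since an existential sentence is valid over $[0,1]$ iff a finite disjunction of ground instances of its matrix is \cite[Section~3.1]{BCF12}.
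\end{proof}

\section{Theorem Proving}\label{sec:TP}

In \cite{BCF12} order clauses are interpreted in a single dense total order with endpoints, on which the predicate symbols act as functions. For our clauses this \emph{DTOE-satisfiability} coincides with order satisfiability. Indeed, given a model with countably infinite domain and countable chain, embed the chain into $\mathbb Q\cap[0,1]$ and identify the domain with $\mathbb Q\cap[0,1]$ by a bijection. The converse is immediate. Hence the chaining calculus of \cite{BG94}, as used in \cite[Section~4.2]{BCF12}, applies to our clause sets without change. It remains to show that no further truth value sets can be treated in this way.

\subsection{Defining the natural numbers}

Let $\mathrm{Ar}$ be the finite theory of non-negative parts of discretely ordered rings, together with $\forall x\exists y(x=2y\vee x=2y+1)$. Every non-empty final segment of a non-standard model of $\mathrm{Ar}$ contains a copy of $\mathbb Q$: take the elements $\lfloor ra\rfloor$ for dyadic rationals $r>1$, where $a$ is a non-standard element of the segment. A countable closed set of reals, on the other hand, contains no copy of $\mathbb Q$, because the closure of such a copy is uncountable.

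Let $\varphi$ be a classical sentence that implies $\mathrm{Ar}$ relativized to a monadic predicate $N$. An \emph{$\omega$-model} of $\varphi$ is a countable model in which $N$ is standard. Form $\varphi^{\rm cl}$ by replacing identity with an axiomatized congruence, Skolemizing classically, and putting $\neg\neg$ before every atom. This sentence is universal and $\Delta$-free. Each of its models, over any $V$, determines a classical model of $\varphi$, which we call its \emph{classical part}. From now on atoms in the language of $\varphi$ are tacitly prefixed by $\neg\neg$, and $x<_Ny$ abbreviates $N(x)\wedge N(y)\wedge x<y$. For a fresh monadic predicate symbol $t$ let
\[
\mathrm{Up}=\forall x\forall y(x<_Ny\to t(x)\dl t(y)),\qquad
\mathrm{Down}=\forall x\forall y(x<_Ny\to t(y)\dl t(x)),
\]
and let $\varphi^\omega$ be the universal form of $\varphi^{\rm cl}\wedge(\mathrm{Up}\vee\mathrm{Down})$.

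\begin{lem}\label{lem:omega}
Let $V$ be countable. The classical part of every $V$-model of $\varphi^\omega$ is an $\omega$-model of $\varphi$. If $V$ is infinite, every $\omega$-model of $\varphi$ expands to a $V$-model of $\varphi^\omega$.
\end{lem}

\begin{proof}
The predicate $t$ maps $N$ strictly monotonically into $V$, so $N$ contains no copy of $\mathbb Q$. For the second claim, an infinite $V$ contains a strictly monotone sequence.
\end{proof}

\subsection{The range of the translation}

\begin{thm}\label{th:main}
Let $V$ be a G\"odel set, and consider the following problems for arbitrary sentences.
\begin{center}
\begin{tabular}{lll}
&problem&condition on $V$\\\hline
\textup{(a)}&validity, or unsatisfiability, in $\G^\Delta_V$&$V$ is tame\\
\textup{(b)}&validity in $\G_V$&$V$ is finite, or uncountable with $0$ regular\\
\textup{(c)}&unsatisfiability in $\G_V$&$0$ is regular
\end{tabular}
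\end{center}
If the condition holds, a sentence of length $n$ can be translated in polynomial time into a set of $O(n)$ order clauses that is DTOE-unsatisfiable iff the sentence is valid, respectively unsatisfiable.

If the condition fails, no computable translation into finite sets of order clauses has this property. In fact the problem is $\Pi^1_1$-hard, except for \textup{(b)} with $V$ of order type $\omega+1$, where it is $\Pi^0_2$-complete.
\end{thm}

\begin{proof}
Suppose that the condition holds. Lemma~\ref{lem:clauses} settles (a) and all finite $V$. If $V$ is uncountable and $0$ is regular, then for all sufficiently large $c\in V\setminus\{1\}$ the set $\bar V_c$ is tame and $\Ax_{\bar V_c}$ does not depend on $c$. By Lemma~\ref{lem:glue}, the clause sets for such a $\bar V_c$ serve for (b) and (c). In the remaining case of (c), $0$ is isolated and we use the clause set for $\{0,1\}$.

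For the lower bounds fix a $\Sigma^1_1$-complete set $X$. Adding a predicate symbol for the set quantifier in its definition gives a computable sequence of sentences $\varphi_n$ such that $n\in X$ iff $\varphi_n$ has an $\omega$-model. In each of three cases we find sentences $A_n$ with $n\in X\iff A_n\in\SAT_V$.

\emph{Case 1: $V$ is countably infinite.} Take $A_n=\varphi_n^\omega$ and apply Lemma~\ref{lem:omega}.

\emph{Case 2: $1$ is not regular.} Take $A_n=\varphi_n^{\rm cl}\wedge\mathrm{Up}\wedge\exists x(N(x)\wedge t(x))$. In a model, $t$ maps a final segment of $N$ into a countable closed neighbourhood of $1$ in $V$, so $N$ is standard. Conversely, $V$ contains a strictly increasing sequence with limit $1$.

\emph{Case 3: $0$ is not regular.} Take the $\Delta$-free sentence
\[
A_n=\varphi_n^{\rm cl}\wedge\forall x\forall y\bigl(x<_Ny\to((t(x)\to t(y))\to t(x))\bigr)\wedge\neg\forall x(N(x)\to t(x)).
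\]
The second conjunct says that $x<_Ny$ implies $t(y)<t(x)$ or $t(x)=1$. The third says that $t$ has infimum $0$ on $N$. So $t$ is strictly decreasing on a final segment of $N$, and we argue as in Case~2.

Together with (\ref{eq:dual}), the three cases give the lower bound for (a). Case~3 gives it for (c). For (b) we use Lemma~\ref{lem:nodelta}. If $0$ is not regular in $V$, then it is not regular in any $V_c$ with $c>0$, so the sentences of Case~3 satisfy $n\in X\iff A_n^\circ\notin\VAL_V$. If $V$ is countable and some $V_c$ is infinite, the same holds for the sentences of Case~1. This leaves the infinite $V$ with all $V_c$ finite. They have order type $\omega+1$, and $\Pi^0_2$-completeness is due to H\'ajek \cite{Hajek05}.

Since DTOE-unsatisfiability is recursively enumerable, none of these problems reduces to it.
\end{proof}

\section{Skolemization for Countable Truth Value Sets}\label{sec:countable}

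We say that $\G^\Delta_V$ \emph{admits effective Skolemization} if there are computable maps $A\mapsto A^S$ and $A\mapsto A^H$, to universal and existential sentences, that satisfy the two equivalences of Theorem~\ref{th:skolem}. The first map suffices: if $(\neg\Delta A)^S=\forall\bar xM$, take $A^H=\exists\bar x\neg\Delta M$. For $\G_V$ we require only the map $A\mapsto A^H$, with $A$ and $A^H$ both $\Delta$-free.

For uncountable $V$, effective Skolemization exists precisely under the conditions (a) and (b) of Theorem~\ref{th:main}. Sufficiency follows as in Theorem~\ref{th:skolem}. Necessity holds because unsatisfiability of universal sentences (by Lemma~\ref{lem:embed}) and validity of $\Delta$-free prenex sentences (by \cite{BPZ07}) are recursively enumerable for such $V$; compare \cite{BGa24}.

We turn to countable $V$. For a non-empty countable compact set $K$, let $K^{(\xi)}$ be its $\xi$-th Cantor--Bendixson derivative. The \emph{rank} $\rk K$ is the largest $\xi$ with $K^{(\xi)}\neq\emptyset$. The set $K^{(\rk K)}$ is finite.

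\subsection{Admissible sets}

We use the basic theory of admissible sets \cite{Barwise} and of the constructible hierarchy \cite{Devlin}. Here KP includes the axiom of infinity, and admissible ordinals are larger than $\omega$. Let $\delta^+$ be the least admissible ordinal above $\delta$, and let $\Ad(\delta)=L_{\delta^+}$. As usual, $\Sigma$ and $\Pi$ formulas may contain bounded quantifiers anywhere. All parameters are displayed. We need three standard facts.

\begin{itemize}
\item[(F1)] Suppose that a model of KP has standard natural numbers and an ordinal that is well-ordered in type $\delta$. Then it is, up to isomorphism, an end extension of $\Ad(\delta)$. Hence $\Pi$ formulas with parameters in $\Ad(\delta)$ pass from the model to $\Ad(\delta)$. This follows from the truncation lemma \cite[II.8]{Barwise}.
\item[(F2)] A single $\Sigma$ formula defines, in every countable $\Ad(\delta)$, the relation $A\notin\SAT_W$ for sentences $A$ and complete chains $W\in\Ad(\delta)$. Indeed, $A\in\SAT_W$ iff a certain infinitary sentence, constructed from $A$ and $W$, has a model. It consists of the diagram of $W$, the statement that every truth value equals one of the constants for elements of $W$, and the first-order truth conditions saying that $A$ has value $1$. Inconsistency is uniformly $\Sigma$ by the Barwise completeness theorem \cite[III.5]{Barwise}.
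\item[(F3)] A single $\Sigma$ formula defines, in every $\Ad(\delta)$, a partial function $n\mapsto\mathrm{sk}(n,\delta)$ on $\omega$ whose range $H(\delta)$ is the set of elements $\Sigma$-definable from $\delta$. Moreover $H(\delta)$ is a $\Sigma_1$-elementary substructure of $\Ad(\delta)$. One obtains $\mathrm{sk}$ by taking $<_L$-least witnesses.
\end{itemize}

\begin{defi}
$\alpha$ is the least ordinal such that $\Ad(\alpha)$ contains no injection of $\alpha$ into $\omega$.
\end{defi}

The ordinal $\alpha$ is countable, as one sees by collapsing a countable elementary substructure of $\Ad(\omega_1)$ that contains $\omega_1$. It exceeds every computable ordinal. By minimality it is the first uncountable ordinal of $\Ad(\alpha)$, so it is closed under ordinal addition, multiplication and exponentiation.

\begin{lem}\label{lem:hull}
If $\delta<\alpha$, then every element of $\Ad(\delta)$ is $\Sigma$-definable from $\delta$ and countable in $\Ad(\delta)$.
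\end{lem}

\begin{proof}
The $<_L$-least injection $\delta\to\omega$ lies in $H(\delta)$, so $\delta+1\subseteq H(\delta)$. By condensation, $H(\delta)$ collapses onto some $L_\eta$, and $\delta$ is fixed. The collapse is the identity, because $\Sigma_1$ definitions from $\delta$ persist from $L_\eta$ to $\Ad(\delta)$. A transitive $\Sigma_1$-elementary substructure of an admissible set is admissible, so $\eta=\delta^+$. Given $x\in\Ad(\delta)$, apply $\Sigma$-collection to $\forall y\in x\,\exists n\;\mathrm{sk}(n,\delta)=y$ to obtain an injection $x\to\omega$ in $\Ad(\delta)$.
\end{proof}

For a $\Pi$ formula $\pi$, write $\pi[a]$ if $\Ad(a)\models\pi(a)$. Call $\delta$ \emph{pinned} if it is the least ordinal with $\pi[\delta]$, for some $\pi$. For example, $0$ is pinned. By $\Sigma$-reflection, $\pi[\xi]$ fails iff $L_\eta\models\neg\pi(\xi)$ for some $\eta>\xi$ with no admissible ordinal in $(\xi,\eta]$. So the relation $\pi[\xi]$, for $\xi\le a$, is uniformly $\Pi$ over $\Ad(a)$. In particular, if $\delta$ is pinned, then ``$a\ge\delta$'' is expressed over $\Ad(a)$ by a $\Pi$ formula in $a$ alone.

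\begin{lem}\label{lem:define}
Let $\delta<\rho\le\alpha$, let $\delta$ be pinned, and let $x\in\Ad(\delta)$. There are a pinned $\delta'<\rho$ and a $\Sigma$ formula that defines $x$ from $a$ in $\Ad(a)$ for every $a$ with $\delta'\le a<\rho$.
\end{lem}

\begin{proof}
Let $\pi$ pin $\delta$. If $\delta^+<\rho$, put $\delta'=\delta^+$. It is pinned by ``$a$ is admissible and $\pi[\xi]$ for some $\xi<a$''. For $a\ge\delta'$, the ordinal $\delta$ is the least $\xi$ with $\xi^+\le a$ and $L_{\xi^+}\models\pi(\xi)$. So $\delta$ and the set $\Ad(\delta)$ are uniformly $\Sigma$-definable from $a$ in $\Ad(a)$. By Lemma~\ref{lem:hull}, so is $x$.

If $\rho\le\delta^+$, put $\delta'=\delta$. The supremum $\kappa$ of the admissible ordinals $\le a$ (which is $0$ if there are none) is the same for all $a\in[\delta,\rho)$. It is uniformly $\Sigma$-definable from $a$, and $\Ad(a)=\Ad(\kappa)$. Now apply Lemma~\ref{lem:hull} to $\kappa$.
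\end{proof}

The next lemma shows that universal sentences can use the rank of $V$ to certify that an ordinal is well-founded.

\begin{lem}\label{lem:rank}
From a $\Pi$ formula $\pi(a,b)$ one can compute a universal sentence $U_\pi$, with constants $a,b$, such that the following hold for every countable $V$.
\begin{itemize}
\item[\textup{(i)}] The classical part of a $V$-model of $U_\pi$ is a model of $\mathrm{KP}+\pi(a,b)$ with standard natural numbers, in which $a$ is a well-ordered ordinal of type $\le\rk V$.
\item[\textup{(ii)}] If $V$ is infinite, $a\le\rk V$ and $\Ad(a)\models\pi(a,b)$, then $(\Ad(a),a,b)$ expands to a $V$-model of $U_\pi$.
\end{itemize}
In particular, if $b$ does not occur in $\pi$ and $V$ is infinite, then $U_\pi\in\SAT_V$ iff $\pi[a]$ for some $a\le\rk V$.
\end{lem}

\begin{proof}
The models of a recursively axiomatized theory in a finite language without finite models are the reducts of the models of a single sentence \cite{CV58}. So there is a sentence $\varphi$ saying that KP holds, that $N$ is the set of finite ordinals with its arithmetic, that $a$ is an ordinal, and that $\pi(a,b)$ holds.

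Take fresh monadic predicate symbols $l,r$, a doubly negated binary predicate symbol $R$, a constant $u_0$ and a function symbol $g$. Write $u_n$ for $g(u,\eta,n)$ when $n$ is a variable. Let $U_\pi$ be the universal form of the conjunction of $\varphi^\omega$ with the universal closures of
\begin{gather*}
R(u_0,a),\qquad l(u)\dle r(u),\\
R(u,\xi)\wedge\eta\in\xi\wedge N(n)\ \to\ R(u_n,\eta)\wedge l(u)\dle l(u_n)\wedge r(u_n)\dle r(u),\\
R(u,\xi)\wedge\eta\in\xi\wedge m<_Nn\ \to\ r(u_m)\dl l(u_n)\vee r(u_n)\dl l(u_m).
\end{gather*}

(i) The natural numbers are standard by Lemma~\ref{lem:omega}. Let $K_u=V\cap[l(u),r(u)]$. We show by induction on $\rk K_u$ that an ordinal $\xi$ of the model with $R(u,\xi)$ is well-ordered in type $\le\rk K_u$. For $\eta\in\xi$, the sets $K_{g(u,\eta,n)}$ are infinitely many disjoint subsets of $K_u$. One of them misses the last non-empty derivative of $K_u$, and so has smaller rank. Hence $\eta$ is well-ordered in type $<\rk K_u$, which proves the claim. Apply it to $R(u_0,a)$.

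(ii) Let the domain enumerate the triples $(l,r,\xi)$ with $l\le r$ in $V$, $\xi\le a$ and $\rk(V\cap[l,r])\ge\xi$. Interpret $l,r,R$ by the three components, and let $u_0$ name $(0,1,a)$. If $\eta<\xi$, the $\eta$-th derivative of $V\cap[l,r]$ is infinite. Choose a strictly monotone sequence in it and separate its terms by reals outside $V$. This gives infinitely many disjoint subintervals of rank $\ge\eta$, and we let $g$ enumerate them.

The final statement follows by (F1).
\end{proof}

\subsection{Descriptions of countable G\"odel sets}

For countable complete linear orders write $K\preceq K'$ if there is a continuous strictly increasing map $K\to K'$; it need not preserve endpoints. Beckmann, Goldstern and Preining \cite{BGP} proved that $\preceq$ is a \emph{well-quasi-order}: every infinite sequence $K_0,K_1,\dots$ has $i<j$ with $K_i\preceq K_j$. We need an effective form of their decomposition into ``unbounded sums''. For plain embeddings, effective representatives were obtained by Montalb\'an \cite{Mon05}.

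A \emph{germ} is, inductively, a pair $s=(I,J)$ of countable, possibly empty, sets of germs. It denotes the complete order
\[
|s|=|s_0|+|s_1|+\cdots+1+\cdots+|s'_1|+|s'_0|,
\]
where $(s_i)$ and $(s'_i)$ list each member of $I$ and of $J$, respectively, infinitely often. An empty set gives an empty list. The displayed point $1$ is the \emph{centre}. By recursion, let $(I,J)\sqsubseteq(I',J')$ hold iff
\begin{itemize}
\item[(1)] $(I,J)\sqsubseteq t$ for some $t\in I'\cup J'$, or
\item[(2)] each member of $I$ is $\sqsubseteq$ some member of $I'$, and each member of $J$ is $\sqsubseteq$ some member of $J'$.
\end{itemize}

\begin{lem}\label{lem:germ}
$s\sqsubseteq s'$ iff $|s|\preceq|s'|$. Under \textup{(2)} the map can be chosen to preserve centres.
\end{lem}

\begin{proof}
Use induction on $s'$. Under (1), map into a summand. Under (2), map centre to centre and the summands on each side into successively later summands. Similarly, every neighbourhood of the centre of any $|t|$ contains a continuous copy of $|t|$. So a continuous strictly increasing map that sends the centre of $|t|$ into a summand $|t'|$ yields $|t|\preceq|t'|$, since summands are open.

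Now let $f$ witness $|s|\preceq|s'|$. If $f$ does not send centre to centre, this observation gives (1). If it does, apply the observation to each summand of $|s|$ to get (2).
\end{proof}

Thus $\sqsubseteq$ is a well-quasi-order. Let $R_0=\emptyset$, let $R_{\xi+1}$ consist of the members of $R_\xi$ and all pairs of downward closed subsets of $R_\xi$, and take unions at limits. A downward closed subset is the complement of the upward closure of a finite set. Hence $R_\xi$ is countable for countable $\xi$, and both $\sqsubseteq$ and $\xi\mapsto R_\xi$ are given by $\Sigma$-recursions.

Let $E_\delta$ be the set of \emph{descriptions} $w=(s_0,\dots,s_n)$, where $n\ge1$, all $s_i$ lie in $R_{\delta+1}$, and the first component of $s_0$ and the second component of $s_n$ are empty. Put $|w|=|s_0|+\dots+|s_n|$. Write $w\le w'$ if $s_i\sqsubseteq s'_{j(i)}$ for all $i$, for some strictly increasing $j$ that preserves the first and the last index. By Higman's lemma and closure under finite products, $\le$ is a well-quasi-order.

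For $\delta<\alpha$ we choose the lists in $|s|$ to be $<_L$-least; they exist in $\Ad(\delta)$ by Lemma~\ref{lem:hull}. Then $E_\delta$, its relation $\le$ and the map $w\mapsto|w|$ on it are elements of $\Ad(\delta)$, uniformly $\Sigma$-definable from $\delta$.

\begin{lem}\label{lem:descr}
\textup{(i)} If $w\le w'$, then $|w|$ embeds continuously into $|w'|$.

\textup{(ii)} If $\delta$ is countable and $V$ is a countable G\"odel set with $\rk V\le\delta$, then for some $w\in E_\delta$ the chains $V$ and $|w|$ embed continuously into each other.
\end{lem}

\begin{proof}
(i) Only the preservation of endpoints needs comment. If $(\emptyset,J)\sqsubseteq(\emptyset,J')$ holds by (1), with witness $t\in J'$, then every $s\in J$ satisfies $s\sqsubseteq(\emptyset,J)\sqsubseteq t$. So (2) holds as well, and the centre, which is the minimum, can be preserved. The maximum is treated dually.

(ii) We show by induction on $\xi$ that a compact $K\subseteq\mathbb R$ with $K^{(\xi)}=\emptyset$ is $\preceq$-equivalent to a finite sum of orders $|s|$ with $s\in R_\xi$. The case $\xi=0$ is trivial, and limit stages follow from compactness. Let $K\ne\emptyset$ and $K^{(\xi+1)}=\emptyset$. Cut $K$ at reals outside $K$ into finitely many pieces, each containing exactly one point $x$ of $K^{(\xi)}\cup\{\min K,\max K\}$.

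The part of a piece to the left of $x$ is a finite sum or an $\omega$-sum of compact sets with empty $\xi$-th derivative. By the induction hypothesis we may replace it by $|s_0|+|s_1|+\cdots$ with all $s_i\in R_\xi$. If this sum is finite, put $I=\emptyset$. Otherwise put
\[
I=\{s\in R_\xi: s\sqsubseteq s_i\text{ for infinitely many }i\}.
\]
Almost all $s_i$ lie in $I$, since otherwise there would be a subsequence with no term $\sqsubseteq$ a later one. Therefore a tail of $(s_i)$ and the list for $I$ are termwise $\sqsubseteq$ subsequences of each other. Define $J$ in the same way on the right of $x$. The piece is then equivalent to a finite sum with a summand $|(I,J)|$, by maps that match $x$ with its centre. This completes the induction.

Apply the successor step to $K=V$ and $\xi=\delta$. The points $0$ and $1$ are matched with the centres of the first and last summands, whose outer components are empty. So the sum is of the form $|w|$ with $w\in E_\delta$, and both maps preserve endpoints.
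\end{proof}

\subsection{Ranks below $\alpha$}

\begin{thm}\label{th:below}
If $V$ is countable and $\rk V<\alpha$, then $\G^\Delta_V$ and $\G_V$ admit effective Skolemization.
\end{thm}

\begin{proof}
Let $\mathcal V$ be a non-empty family of countable G\"odel sets with $\rho:=\sup\{\rk W+1:W\in\mathcal V\}\le\alpha$. We claim that there is a computable map $A\mapsto\pi_A$ into the $\Pi$ formulas such that
\begin{equation}\label{eq:claim}
A\in\SAT_W\text{ for some }W\in\mathcal V\iff\pi_A[a]\text{ for some }a<\rho.
\end{equation}

Call a description $w$ \emph{good} if $|w|$ embeds continuously into a member of $\mathcal V$. By Lemma~\ref{lem:descr}(i) the good descriptions are closed downward under $\le$. Let $E$ be the union of the $E_\delta$ for pinned $\delta<\rho$. Since $\le$ is a well-quasi-order, there is a finite set $F\subseteq E$ of descriptions that are not good, such that every $w\in E$ that is not good lies above a member of $F$. We have $F\in\Ad(\delta)$ for some pinned $\delta<\rho$. Lemma~\ref{lem:define} gives a pinned $\delta'<\rho$ and a $\Sigma$ definition of $F$ from any $a\in[\delta',\rho)$. Let $\pi_A(a)$ say:
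\begin{quote}
$a\ge\delta'$, and there is $w\in E_a$ such that $A\in\SAT_{|w|}$ and no member of $F$ is $\le w$.
\end{quote}
This is a $\Pi$ formula in $a$. The objects $F$, $E_a$ and $|w|$ are introduced by universal quantifiers over their $\Sigma$ definitions, the quantifier on $w$ is bounded, and (F2) applies. The formula has its intended meaning in $\Ad(a)$ for all $a<\rho$.

If $A\in\SAT_W$ with $W\in\mathcal V$, put $a=\max(\delta',\rk W)$ and take $w\in E_a$ as in Lemma~\ref{lem:descr}(ii). This $w$ is good, so it witnesses $\pi_A[a]$. Conversely, suppose that $\pi_A[a]$ holds for some $a<\rho$, and take the least such $a$. It is pinned, by $\pi_A$ itself. So its witness $w$ lies in $E$, and is good by the choice of $F$. This proves (\ref{eq:claim}).

Finite $V$ are tame. For infinite $V$, take $\mathcal V=\{V\}$. By (\ref{eq:claim}) and Lemma~\ref{lem:rank}, $A^S=U_{\pi_A}$ is a Skolem form for $\G^\Delta_V$.

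For $\G_V$, suppose first that some $V_c$ is infinite, and take $\mathcal V=\{\bar V_c:c\in V\cap(0,1)\}$. Let $A$ be $\Delta$-free and $\pi=\pi_{\neg\Delta A}$. We have $\rk\bar V_c=\rk V_c$, and this rank is non-decreasing in $c$. So Lemma~\ref{lem:glue}, (\ref{eq:claim}), Lemma~\ref{lem:rank} and Lemma~\ref{lem:nodelta} give
\[
A\notin\VAL_V\iff\exists a<\rho\;\pi[a]\iff\exists c\;\,U_\pi\in\SAT_{V_c}\iff U_\pi^\circ\notin\VAL_V.
\]
Take $A^H=U_\pi^\circ$. If all $V_c$ are finite, then $V$ is finite or of type $\omega+1$. All quantifier shifts are then valid \cite{BGa24}, so we may assume that $A$ is prenex. Ordinary Skolemization applies: if $A$ has a value below a real $w<1$, the Skolem functions can be chosen so that all instances of the matrix stay below $w$.
\end{proof}

\begin{cor}
For countably infinite $V$ of rank below $\alpha$, the many-one degree of $\SAT_V$ depends only on $\rk V$. If $\rk V$ is a computable ordinal, then $\SAT_V$ is $\Sigma^1_1$-complete.
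\end{cor}

\begin{proof}
By (\ref{eq:claim}) and Lemma~\ref{lem:rank}, $\SAT_V$ is many-one equivalent to $\{\pi:\pi[a]\text{ for some }a\le\rk V\}$. For computable rank this set is $\Pi$ over $L_{\omega_1^{\rm CK}}$, hence $\Sigma^1_1$. Hardness is part of Theorem~\ref{th:main}.
\end{proof}

\subsection{A counterexample of rank $\alpha$}

Lemma~\ref{lem:hull} fails at $\alpha$, where a second parameter carries additional information. We shall hide such a parameter in the two-sided limit points of a G\"odel set, where prenex sentences cannot detect it. Let $T\subseteq\omega$ be the set of codes of $\Sigma$ formulas $\sigma$ with $\Ad(\alpha)\models\sigma(\alpha)$.

\begin{lem}\label{lem:beta}
$H(\alpha)\cap\alpha$ is an infinite ordinal $\beta<\alpha$ that is closed under addition. The set $T$ is an element of $\Ad(\alpha)$ and is $\Sigma$-definable there from $\alpha$ and $\beta$.
\end{lem}

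\begin{proof}
If $\delta\in H(\alpha)\cap\alpha$, then the $<_L$-least injection $\delta\to\omega$ lies in $H(\alpha)$, so $\delta\subseteq H(\alpha)$. Hence $\beta=H(\alpha)\cap\alpha$ is an ordinal. It contains $\omega$ and is closed under addition.

Write $\mathrm{sk}(n,\alpha)=x$ as $\exists y\,\psi(n,x,y,\alpha)$ with $\psi$ bounded, and for $\xi<\alpha^+$ let
\[
B_\xi=\{\delta<\alpha:\exists n\in\omega\ \exists y\in L_\xi\ \psi(n,\delta,y,\alpha)\}.
\]
These sets increase with $\xi$, are countable in $\Ad(\alpha)$, and have union $\beta$. By $\Sigma$-collection there is a least $\theta\in(\alpha,\alpha^+)$ with $B_\theta=\beta$. Thus $\beta$ is countable in $\Ad(\alpha)$, so $\beta<\alpha$, and therefore $\beta\notin H(\alpha)$. It follows that $H(\alpha)$ contains no ordinal $\xi\ge\theta$, since it would then contain $B_\xi=\beta$.

If $\Ad(\alpha)\models\sigma(\alpha)$, then the least $\xi>\alpha$ with $L_\xi\models\sigma(\alpha)$ lies in $H(\alpha)$, and so is smaller than $\theta$. Consequently $T=\{\sigma:L_\theta\models\sigma(\alpha)\}$. Since $\theta$ is $\Sigma$-definable from $\alpha$ and $\beta$, so is $T$.
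\end{proof}

Let $\omega^*$ be the reverse of $\omega$, and let $K\cdot\alpha$ denote the sum of $\alpha$ copies of $K$.

\begin{thm}\label{th:at}
Let $V$ be a G\"odel set of order type $(\beta+1+\omega^*)\cdot\alpha+2$. Then $V$ is countable of rank $\alpha$, and validity in $\G_V$ cannot be decided even with oracles for the validity and the satisfiability of prenex sentences in $\G^\Delta_V$. In particular, neither $\G_V$ nor $\G^\Delta_V$ has effective validity equivalent prenex forms, and neither admits effective Skolemization.
\end{thm}

\begin{proof}
The order is countable and complete. Call the copies of $\beta+1+\omega^*$ \emph{blocks}, and let $d$ be the immediate predecessor of $1$. The minima of the blocks, together with $d$, form a closed copy $X$ of $\alpha+1$, and $V^{(\beta+1)}\subseteq X$. Since $\omega^\alpha=\alpha=\beta+1+\alpha$, we get $V^{(\alpha)}=X^{(\alpha)}=\{d\}$. So $\rk V=\rk V_d=\alpha$.

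\emph{The prenex problems are computable from $T$.} Let $W=(1+\omega^*)\cdot\alpha+2$. Clearly $W$ embeds into $V$. Each block of $V$ can be mapped strictly increasingly into $(1+\omega^*)\cdot(\beta+1)$, and $(\beta+1)\cdot\alpha=\alpha$, so $V$ also embeds into $W$. In both sets $1$ is isolated. Hence a prenex sentence $\mathsf Q\bar x\,M$ has value $1$ iff the classical statement ``$\mathsf Q\bar x$ ($M$ has value $1$)'' is true. Embeddings, continuous or not, preserve the truth and the falsity of this statement. So $V$ and $W$ have the same valid and the same satisfiable prenex sentences. As $W$ is $\Sigma$-definable from $\alpha$ in $\Ad(\alpha)$, (F2) and (\ref{eq:dual}) show that $\SAT_W$ and $\VAL_W$ are computable from $T$.

\emph{Validity in $\G_V$ computes the Turing jump $T'$.} By Lemma~\ref{lem:beta}, $T'$ is an element of $\Ad(\alpha)$ that is $\Sigma$-definable from $\alpha,\beta$. So there is a computable sequence of $\Pi$ formulas $\tau_n$ with $n\in T'$ iff $\Ad(\alpha)\models\tau_n(\alpha,\beta)$. Let $\pi_n(a,b)$ be the $\Pi$ formula saying:
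\begin{quote}
there is no injection $a\to\omega$; $b<a$ is an infinite ordinal closed under addition; $b$ is not of the form $\mathrm{sk}(k,a)$; and $\tau_n(a,b)$.
\end{quote}
Take fresh monadic predicate symbols $t_1,t_2$, put $Z=\exists x(x\in b\wedge t_1(x))$, and let
\[
A_n=U_{\pi_n}\wedge\forall x\forall y\bigl(x\in y\wedge y\in b\to t_1(x)\dl t_1(y)\bigr)\wedge\forall x\bigl(Z\dl t_2(x)\bigr)\wedge\bigl((\forall x\,t_2(x))\dle Z\bigr).
\]

If $n\in T'$, then $(\Ad(\alpha),\alpha,\beta)$ expands to a $V_d$-model of $U_{\pi_n}$ by Lemma~\ref{lem:rank}(ii). Let $t_1$ map $\beta$ isomorphically onto the copy of $\beta$ in the first block, and let $t_2$ enumerate the copy of $\omega^*$ in that block. This gives a $V_d$-model of $A_n$.

Conversely, suppose that $A_n$ has a model over some $V_c$. By Lemma~\ref{lem:rank}(i) and (F1), $a$ is a genuine ordinal $\le\alpha$ and $\Ad(a)\models\pi_n(a,b)$. The minimality of $\alpha$ gives $a=\alpha$. Then $b\notin H(\alpha)$ gives $b\ge\beta$. Since $b$ is a limit ordinal, the value $z$ of $Z$ is a supremum that is not attained. By the last two conjuncts it is also an infimum that is not attained. The only two-sided limit points of $V$ are the middle points of the blocks $\beta+1+\omega^*$. So $t_1$ maps a non-empty final segment of $b$ strictly increasingly into a copy of $\beta$. That segment has type $b$, because $b$ is closed under addition. Hence $b=\beta$, and $n\in T'$.

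By Lemma~\ref{lem:nodelta}, $n\in T'$ iff $A_n^\circ\notin\VAL_V$. Since $T'$ is not computable from $T$, the theorem follows.
\end{proof}

\section{Conclusion}

The restriction to prenex formulas in \cite{BCF12} can be dropped without changing the target clause logic or its calculus. One monadic predicate that names the truth values suffices to Skolemize all quantifiers in advance, for every truth value set for which a complete proof search is possible.

The Skolem forms for countably infinite sets are of a different nature. They encode models of set theory and are not intended for proof search. Their interest is that they locate the first failure of effective Skolemization exactly, at rank $\alpha$. We have not determined which individual sets of rank at least $\alpha$ admit it.

\end{document}
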